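\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\pa}{\mathtt{A}}
\newcommand{\pb}{\mathtt{B}}
\newcommand{\pp}{\mathtt{P}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}

\title{Basic Powers in Games:\\ Perfect Information and the Limits of Finite Axiomatization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basic powers record exactly which outcomes a strategy leaves open. Van Benthem, Bezhanishvili and Enqvist asked for an axiomatization of the resulting game algebra, and for a characterization of the basic powers of perfect information games. We prove that the algebra has no equational axiomatization in finitely many variables, with or without sequential composition, and that it acquires a finite one when constants are added. The same argument shows that the truth value algebra of type-2 fuzzy sets is not finitely based, which answers a question of Harding, Walker and Walker. For perfect information games, we prove a representation theorem for relational powers, and we show that the modal logic of these games is not finitely axiomatizable, for either basic or relational powers.
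\end{abstract}

\section{Introduction}

What does it cost to take into account the choices that a player leaves to an opponent? Standard powers ignore these choices, and their theory is finitely presented. A short list of conditions describes the powers of perfect information games \cite{vB14}, and finitely many equations describe the algebra of Parikh's operations of choice, dual and composition \cite{Par,Gor,Ven}. The \emph{basic powers} of van Benthem, Bezhanishvili and Enqvist \cite{BBE,BBE19} retain the choices. Those authors characterized the basic powers of imperfect information games and axiomatized their modal logic. They left open the perfect information case \cite[Section 3.2]{BBE} and the axiomatization of the algebra \cite[Section 6.2]{BBE}.

We show that neither problem has a finite solution of the expected kind, and we supply solutions of another kind. Our main result is that the game algebra has no basis of identities in finitely many variables (Theorem~\ref{nfb}). The obstruction already appears for the two choice operations. A finite basis does exist once three constants are added (Theorem~\ref{basis}). For perfect information, we characterize the union-closed pairs of basic powers, which are the relational powers used in dynamic game logic, by two new inductive conditions (Theorem~\ref{rep}). No collection of modal axioms in boundedly many variables can replace these conditions, with or without union closure (Theorems~\ref{local} and~\ref{logic}).

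The main proof also settles a problem outside game theory. Harding, Walker and Walker showed that the truth value algebra of type-2 fuzzy sets generates a locally finite variety, and asked whether it has a finite equational basis \cite{HWW10,HWW15}. It does not (Theorem~\ref{fuzzy}).

The closest recent work is that of Chen, Ju and \AA gotnes \cite{CJA}, who extend the representation theorem of \cite{BBE} to general concurrent game frames. Their games are simultaneous, so the constraints studied here do not arise. Several of our tools have earlier sources. Following a branch that separates two inputs is the idea of Karchmer and Wigderson \cite{KW}. The unsatisfiable formulas in Section~5 are of the `bicycle' type familiar from \cite{CR}. Splitting an algebra by means of two constants comes from the theory of bilattices \cite{Avr}. Finally, the contrast between Theorems~\ref{nfb} and~\ref{basis} has a precedent in process algebra, where a finite basis for parallel composition needs an auxiliary operator \cite{Mol}.

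\section{Powers and terms}

\subsection{Basic and relational powers}

Games are finite extensive game forms for two players $\pa,\pb$, with outcomes in a set $O$. A \emph{basic power} of $\pp$ in $G$ is the set of outcomes of all matches guided by one strategy of $\pp$. A \emph{relational power} is a union of one or more basic powers. We write $B_\pp(G)$ and $R_\pp(G)$ for these two families. Under perfect recall, the relational powers are the outcome sets of the non-deterministic strategies of \cite{BBE}. We assume perfect recall whenever we use them.

In $G+H$ player $\pa$ chooses which game to play, in $G\times H$ player $\pb$ does, and $-G$ exchanges the roles. Put $F\sqcup F'=\{Z\cup Z'\mid Z\in F,\ Z'\in F'\}$. Then
\begin{align*}
B_\pa(G+H)&=B_\pa(G)\cup B_\pa(H), & B_\pb(G+H)&=B_\pb(G)\sqcup B_\pb(H),\\
R_\pa(G+H)&=R_\pa(G)\cup R_\pa(H)\cup(R_\pa(G)\sqcup R_\pa(H)), & R_\pb(G+H)&=R_\pb(G)\sqcup R_\pb(H),
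\end{align*}
and dually for $\times$. A \emph{dynamic game} $g$ assigns a game $g(u)$ to each state $u\in O$. The operations $+,\times,-$ act statewise. The relational powers of $\pp$ in the composition $g\circ h$ at $u$ are the sets
\[
\textstyle\bigcup_{v\in Y}Z_v\qquad\text{with } Y\in R_\pp(g(u))\text{ and } Z_v\in R_\pp(h(v)).
\]
As in \cite{BBE}, $\GG(O)$ is the algebra of games under $+,\times,-$, modulo equality of basic powers. Similarly, $\DD(O)$ is the algebra of dynamic games under $+,\times,-,\circ$, modulo equality of relational powers. Every identity of $\GG(O)$ holds in $\DD(O)$.

\subsection{Games as terms}

A \emph{lattice term} is built from variables by $+$ and $\times$. If its variables are read as outcomes, it is a perfect information game, and every perfect information game has the same basic powers as such a term. An \emph{input} is a set $X$ of variables. We write $t(X)\in\{0,1\}$ for the Boolean value of $t$ when exactly the variables in $X$ are true, reading $+$ as `or' and $\times$ as `and'.

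\begin{definition}
A node of $t$ is \emph{reached} at $X$ if all nodes on the path from the root to it, both ends included, have the same value at $X$. The set of variables that label leaves reached at $X$ is denoted by $\rho_t(X)$.
\end{definition}

\begin{lemma}\label{basic}
Let $t$ be a lattice term.
\begin{enumerate}
\item[(a)] $t(X)=1$ iff $\pa$ has a basic power inside $X$, and then $\rho_t(X)$ is the union of all such powers. Dually, $t(X)=0$ iff $\pb$ has a basic power disjoint from $X$, and then $\rho_t(X)$ is the union of all such powers.
\item[(b)] If $t(X)=1$ and $t(Y)=0$, then on some branch all nodes are true at $X$ and false at $Y$. The variable at its leaf lies in $X\setminus Y$.
\end{enumerate}
\end{lemma}

Both parts are immediate by induction on $t$. By (a), the function $\rho_t$ determines the Boolean function of $t$, and it carries the same information as the relational powers of $t$.

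\section{Representing powers under perfect information}

\subsection{Two new conditions}

Let $O$ be finite, and let $F_\pa,F_\pb$ be families of subsets of $O$. The following conditions are clearly necessary for these to be the relational powers of a perfect information game.
\begin{description}
\item[Non-emptiness] Both families are non-empty.
\item[Consistency] Each member of $F_\pa$ meets each member of $F_\pb$.
\item[Union Closure] Both families are closed under binary unions.
\item[Determinacy] Each $X\subseteq O$ includes a member of $F_\pa$ or is disjoint from a member of $F_\pb$.
\end{description}
Assume that they hold. Then exactly one alternative in Determinacy applies to each $X$. In the first case we call $X$ \emph{winning}, put $\varphi(X)=1$, and let $\rho(X)$ be the union of the members of $F_\pa$ inside $X$. In the second case we call $X$ \emph{losing}, put $\varphi(X)=0$, and let $\rho(X)$ be the union of the members of $F_\pb$ disjoint from $X$. By Lemma~\ref{basic}, a term $t$ has relational powers $F_\pa,F_\pb$ iff $t$ defines $\varphi$ and $\rho_t=\rho$.

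\begin{definition}
A \emph{context} is a set $\Gamma$ of subsets of $O$. An outcome $x$ is \emph{admissible} for $\Gamma$ if $x\in\rho(Z)$ for every winning $Z\in\Gamma$ with $x\in Z$ and every losing $Z\in\Gamma$ with $x\notin Z$.

Given relations $\le_\Gamma$ on the subsets of $O$, say that $\Gamma$ \emph{traps} $(X,Y)$ if $X\le_\Gamma Z$ for all winning $Z\in\Gamma$ and $Z\le_\Gamma Y$ for all losing $Z\in\Gamma$. We fix $(\le_\Gamma)_\Gamma$ to be the least family of transitive relations that increases with $\Gamma$ and satisfies the following rule:
\begin{quote}
if $\Gamma$ traps $(X,Y)$ and no element of $X\setminus Y$ is admissible for $\Gamma$, then $X\le_\Gamma Y$.
\end{quote}
\end{definition}

Taking $\Gamma=\emptyset$ in the rule shows that every $\le_\Gamma$ contains inclusion. Informally, a trap is a set of goals that no move can split up, so that play must end at an outcome compatible with all of them. The new conditions are these.
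\begin{description}
\item[Separation] There are no winning $X$ and losing $Y$ with $X\le_{\mathcal P(O)}Y$.
\item[Access] If $X$ is winning and $\Gamma$ traps $(X,\emptyset)$, or $X$ is losing and $\Gamma$ traps $(O,X)$, then every element of $\rho(X)$ is admissible for $\Gamma$.
\end{description}

\subsection{The representation theorem}

\begin{theorem}\label{rep}
For families $F_\pa,F_\pb$ of subsets of a finite set $O$, the following are equivalent.
\begin{enumerate}
\item They satisfy Non-emptiness, Consistency, Union Closure, Determinacy, Separation and Access.
\item They are the relational powers of a perfect information game.
\item They satisfy Union Closure and are the basic powers of a perfect information game.
\end{enumerate}
\end{theorem}

Clearly (3) implies (2). For the converse, take a game as in (2) in which each player has at most $N$ basic powers. Form the product of $N$ copies of it, and then the sum of $N$ copies of that product. The first step closes the basic powers of $\pa$ under unions, and the second does the same for $\pb$.

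To compare (1) and (2), we may assume the first four conditions. Call a term $t$ \emph{$\Gamma$-sound} if $\rho_t(Z)\subseteq\rho(Z)$ for every $Z\in\Gamma$ with $t(Z)=\varphi(Z)$. Four facts follow directly from the definitions.
\begin{enumerate}
\item[(S1)] A variable is $\Gamma$-sound iff it is admissible for $\Gamma$.
\item[(S2)] Sums and products of $\Gamma$-sound terms are $\Gamma$-sound.
\item[(S3)] If $t$ is $\Gamma$-sound and agrees with $\varphi$ on $\Gamma$, then its immediate subterms are $\Gamma$-sound.
\item[(S4)] If $t$ is $(\Gamma\setminus\{Z\})$-sound and $t(Z)\ne\varphi(Z)$, then $t$ is $\Gamma$-sound.
\end{enumerate}

\begin{claim}\label{sep}
$X\le_\Gamma Y$ iff every $\Gamma$-sound term that is true at $X$ is true at $Y$.
\end{claim}

\begin{proof}
The relations described on the right are transitive and increase with $\Gamma$. To see that they satisfy the rule, suppose that $\Gamma$ traps $(X,Y)$ with respect to them, and let $t$ be $\Gamma$-sound, true at $X$ and false at $Y$. Follow a branch given by Lemma~\ref{basic}(b). A $\Gamma$-sound node on this branch agrees with $\varphi$ on $\Gamma$, because of the trap. So the next node is $\Gamma$-sound by (S3). The leaf is therefore an admissible element of $X\setminus Y$. The implication from left to right follows by minimality.

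For the converse we use induction on $|\Gamma|$. Let $X\not\le_\Gamma Y$. If $\Gamma$ traps $(X,Y)$, some element of $X\setminus Y$ is admissible, and this variable is the required term. Otherwise there is $Z_0\in\Gamma$ of one of two kinds.
\begin{itemize}
\item $Z_0$ is winning and $X\not\le_\Gamma Z_0$. Put $\mathcal U=\{Z\mid X\le_\Gamma Z\}$.
\item $Z_0$ is losing and $Z_0\not\le_\Gamma Y$. Put $\mathcal U=\{Z\mid Z\not\le_\Gamma Y\}$.
\end{itemize}
In both cases $\mathcal U$ is upward closed under $\le_\Gamma$, and it contains $X$ but not $Y$. Let $\Delta=\Gamma\setminus\{Z_0\}$. For $Z\in\mathcal U$ and $Z'\notin\mathcal U$ we have $Z\not\le_\Delta Z'$. So by induction some $\Delta$-sound term $t_{Z,Z'}$ is true at $Z$ and false at $Z'$. The term $\sum_{Z\in\mathcal U}\prod_{Z'\notin\mathcal U}t_{Z,Z'}$ is $\Delta$-sound, and it is true exactly on $\mathcal U$. It disagrees with $\varphi$ at $Z_0$, so it is $\Gamma$-sound by (S4).
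\end{proof}

Suppose that $t$ witnesses (2). Then $t$ is sound for every context, and Claim~\ref{sep} gives Separation. For Access, let $X$ be winning, let $x\in\rho(X)$, and let $\Gamma$ trap $(X,\emptyset)$. Take a branch leading to a leaf $x$ that is reached at $X$. Its nodes are true at $X$ and false at $\emptyset$. As in the proof of Claim~\ref{sep}, they are all $\Gamma$-sound, so $x$ is admissible. The losing case is dual.

Now assume (1).

\begin{claim}\label{acc}
For all $X$, all $x\in\rho(X)$ and all $\Gamma$, there is a $\Gamma$-sound term $t$ with $t(X)=\varphi(X)$ and $x\in\rho_t(X)$.
\end{claim}

\begin{proof}
By duality, let $X$ be winning. We use induction on $|\Gamma|$. If $\Gamma$ traps $(X,\emptyset)$, take $t=x$, using Access. Otherwise some $Z_0\in\Gamma$ violates the definition of a trap. Let $t'$ be a term given by induction for $\Gamma\setminus\{Z_0\}$. If $Z_0$ is winning, Claim~\ref{sep} gives a $\Gamma$-sound $h$ that is true at $X$ and false at $Z_0$, and we take $t=h\times t'$. If $Z_0$ is losing, it gives a $\Gamma$-sound $h$ that is true at $Z_0$, and we take $t=h+t'$. In both cases $t$ is true at $X$ and reaches $x$ there. It is $\Gamma$-sound by (S2) and (S4).
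\end{proof}

Let $\Gamma=\mathcal P(O)$. By Separation and Claim~\ref{sep}, a suitable sum of products of $\Gamma$-sound terms is a $\Gamma$-sound term $t_0$ defining $\varphi$. For each $X$ and $x\in\rho(X)$, take $t$ from Claim~\ref{acc}. Form $t_0+(t_0\times t)$ if $X$ is winning, and $t_0\times(t_0+t)$ if $X$ is losing. This term is $\Gamma$-sound, defines $\varphi$, and reaches $x$ at $X$. The sum of all these terms witnesses (2), which completes the proof of Theorem~\ref{rep}.

\section{The logic of perfect information games}

Separation and Access involve contexts of unbounded size. We now show that failure of representability cannot be detected by distinguishing only a bounded number of kinds of outcome.

\begin{theorem}\label{local}
For each $n\ge2$, there is a union-closed pair $F_\pa,F_\pb$ on $2n+1$ outcomes such that:
\begin{enumerate}
\item it is not the pair of basic powers of any perfect information game;
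\item its image under any map into a set with fewer than $n$ elements is such a pair.
\end{enumerate}
The same holds for relational powers.
\end{theorem}

\begin{proof}
By Theorem~\ref{rep}, it suffices to treat relational powers. Let $O=\{d,p_1,q_1,\dots,p_n,q_n\}$, and let $\varphi$ be the Boolean function of $\prod_i(p_i+q_i)\times(d+\sum_ip_i)$. Put
\begin{align*}
F_\pa&=\{X\mid \varphi(X)=1,\text{ and if }d\in X\text{ then }X\text{ contains at least two of the }q_i\},\\
F_\pb&=\{Y\mid \varphi(O\setminus Y)=0,\text{ and for each }i,\text{ if }p_i\in Y\text{ then }q_i\in Y\text{ or }d\in Y\}.
\end{align*}
These families are union-closed, and they contain all minimal sets satisfying the respective conditions on $\varphi$. So the winning sets are those where $\varphi$ is true. For winning $X$, the set $\rho(X)$ is $X$, with $d$ removed if $X$ contains fewer than two $q_i$. For losing $X$, it is $O\setminus X$, with $p_i$ removed whenever $q_i,d\in X$.

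For (1), put
\[
X^*=\{p_1,\dots,p_n\},\quad Y^*=\{q_1,\dots,q_n\},\quad Y_i=\{q_i,d\},\quad X_i=(X^*\setminus\{p_i\})\cup Y_i .
\]
The sets $X^*,X_i$ are winning, and $Y^*,Y_i$ are losing. Since $Y_i\subseteq X_i$, the context $\{Y_i\}$ traps $(X^*,X_i)$, and $\{X_i\}$ traps $(Y_i,Y^*)$. Now $p_i$ is not admissible for $\{Y_i\}$, and $d$ is not admissible for $\{X_i\}$. So $X^*\le_\Gamma X_i$ and $Y_i\le_\Gamma Y^*$, where $\Gamma=\{X_1,Y_1,\dots,X_n,Y_n\}$. Thus $\Gamma$ traps $(X^*,Y^*)$. No $p_i$ is admissible for $\Gamma$, so $X^*\le_\Gamma Y^*$, and Separation fails.

For (2), let $F^m_\pa=F_\pa\cup\{X\mid\varphi(X)=1\text{ and }d,q_m\in X\}$. We show that $F^m_\pa,F_\pb$ are the relational powers of a perfect information game. The term
\[
g=\prod_i(p_i+q_i)\times\Big(p_m+\Big(q_m\times\Big(d+\sum_{i\ne m}p_i\Big)\Big)\Big)
\]
defines $\varphi$. Let $t$ be the sum of all terms $g+(g\times h)$, where $h$ ranges over
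\[
q_i,\qquad q_i\times q_j\times d\ \ (i\ne j),\qquad q_m\times(d+p_i).
\]
Then $t$ defines $\varphi$, and $\rho_t(X)$ is the union of $\rho_g(X)$ and the sets $\rho_h(X)$ with $h(X)=\varphi(X)$.

At a winning $X$, all $p_i$ and $q_i$ in $X$ are reached. The outcome $d$ is reached iff $d\in X$ and $X$ contains $q_m$ or two of the $q_i$. At a losing $X$, each of $d,q_1,\dots,q_n$ outside $X$ is reached. The outcome $p_i$ is reached iff $p_i\notin X$ and one of $q_i,d$ is outside $X$. This is the function $\rho$ of the pair $F^m_\pa,F_\pb$, as required.

A map $f$ into fewer than $n$ points identifies two outcomes $q_m,q_{m'}$. For $X\in F^m_\pa\setminus F_\pa$, the set $X\cup\{q_{m'}\}$ lies in $F_\pa$ and has the same image as $X$. So $F_\pa^m$ and $F_\pa$ have the same image, and relabeling the leaves of $t$ by $f$ proves (2).
\end{proof}

The instantial game logic $\mathbf{IGL}$ of \cite{BBE} is interpreted on frames that give each player a family of neighborhoods at each world. The formula $[\pp](\Psi;\chi)$ says that some neighborhood of $\pp$ satisfies $\chi$ throughout and contains an instance of each member of $\Psi$. Let $\mathbf{PI}$ be the logic of those frames in which the two families at each world are the basic powers of a perfect information game.

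\begin{theorem}\label{logic}
The logic $\mathbf{PI}$ cannot be axiomatized over $\mathbf{IGL}$, with modus ponens, replacement of equivalents and uniform substitution, by formulas in boundedly many variables. The same holds for relational powers.
\end{theorem}

\begin{proof}
Given $k$, take $n>2^k$ and the pair just constructed. Form a frame with a root carrying $F_\pa,F_\pb$, and a world for each $o\in O$ at which both families are $\{\{o\}\}$. The pair satisfies Non-emptiness and Consistency, and both families contain $O$. So the frame validates $\mathbf{IGL}$, and its valid formulas are closed under the three rules.

Under any valuation of $k$ variables, two worlds $q_m,q_{m'}$ satisfy the same formulas in these variables. Replacing $F_\pa$ by $F^m_\pa$ then changes no truth values, and it produces a perfect information frame. Hence our frame validates every $k$-variable formula of $\mathbf{PI}$.

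Choose mutually exclusive and jointly exhaustive Boolean formulas $\theta_o$, for $o\in O$, each satisfiable. For every player $\pp$ and non-empty $Z\subseteq O$, take the formula $[\pp](\{\theta_o\mid o\in Z\};\bigvee_{o\in Z}\theta_o)$ if $Z\in F_\pp$, and its negation otherwise. The conjunction $\chi$ of these formulas is satisfiable at the root. If $\chi$ held in a perfect information model, relabeling the outcomes of the relevant game according to the $\theta_o$ would represent $F_\pa,F_\pb$. So $\neg\chi$ belongs to $\mathbf{PI}$ and fails on our frame.
\end{proof}

\section{Game algebra has no finite basis}

We now come to the main result.

\begin{theorem}\label{nfb}
Let $|O|\ge3$. For every $k$, some identity in $+,\times$ holds in $\GG(O)$ but does not follow from the $k$-variable identities in $+,\times,-,\circ$ that hold for the perfect information games in $\DD(O)$.

Consequently, neither $\GG(O)$ nor $\DD(O)$ has an equational basis in finitely many variables. This remains true for their perfect information subalgebras, and for all reducts that retain $+$ and $\times$.
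\end{theorem}

The idea is to take an implication between two lattice terms that holds because a long formula is unsatisfiable. A derivation must preserve powers at every step. We show that this prevents it from establishing the implication piece by piece.

\subsection{The identities}

Fix $n\ge2$. Consider the following clauses over letters $b,a_0,\dots,a_n$:
\[
b\vee a_0,\quad \neg b\vee a_0,\qquad K_i=\neg a_{i-1}\vee a_i\ \ (1\le i\le n),\qquad \neg a_n\vee b,\quad\neg a_n\vee\neg b .
\]
They are jointly unsatisfiable. Let $E$ be the set of occurrences of literals in these clauses. For $e\in E$, let $\bar e$ be the other occurrence in the same clause. Two occurrences \emph{clash} if their literals are complementary. Take two variables $e,e'$ for each $e\in E$, and put
\[
s=\prod_{\text{clauses }\{e,f\}}\big((e\times e')+(f\times f')\big),\qquad
c=\sum_{\text{clashing }\{e,f\}}(e\times f),\qquad r=c+s,
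\]
with any bracketing. By unsatisfiability, $s$ implies $c$. So $r$ and $c$ define the same Boolean function. Our identity is
\begin{equation}\tag{$\mathrm E_n$}
(c\times r)+(c\times r)\;=\;r+(c\times r).
\end{equation}

\begin{lemma}\label{valid}
The identity $(\mathrm E_n)$ holds in $\GG(O)$.
\end{lemma}

\begin{proof}
Substitute arbitrary games for the variables. Given $Z\subseteq O$, count a variable as true if $\pa$ has a basic power inside $Z$ in its game. By induction, $\pa$ has such a power in a term iff the term is true. Hence, if $t$ implies $t'$, each member of $B_\pa(t)$ includes a member of $B_\pa(t')$. Dually, each member of $B_\pb(t')$ includes a member of $B_\pb(t)$.

Since $r$ implies $c$, we get $B_\pa(r)\subseteq B_\pa(c)\sqcup B_\pa(r)=B_\pa(c\times r)$. So both sides of $(\mathrm E_n)$ give $\pa$ the family $B_\pa(c\times r)$. Since $s$ implies $c$, we get $B_\pb(c)\subseteq B_\pb(c)\sqcup B_\pb(s)=B_\pb(r)$, and hence $B_\pb(c\times r)=B_\pb(r)$. So both sides give $\pb$ the family $B_\pb(r)\sqcup B_\pb(r)$.
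\end{proof}

\subsection{An invariant of derivations}

\begin{definition}
A lattice term $t$ is \emph{safe} if it defines the same Boolean function as $c$ and, for all inputs $X$ and all $e\in E$:
\begin{description}
\item[(P)] if $t(X)=1$ and $e\in\rho_t(X)$, then $X$ contains $e'$ or an occurrence clashing with $e$;
\item[(N)] if $t(X)=0$ and $e'\in\rho_t(X)$, then $X$ does not contain both $\bar e$ and $\bar e'$.
\end{description}
A \emph{$k$-step} replaces a lattice term $C[u\sigma]$ by $C[v\sigma]$. Here $C$ is a term with one hole, $\sigma$ is a substitution of lattice terms, and $u,v$ are lattice terms that have at most $k$ variables together and define the same Boolean function.
\end{definition}

Both sides of $(\mathrm E_n)$ are safe, as one sees by inspecting the leaves of $s$ and $c$.

\begin{proposition}\label{core}
If $n>2^{2^k+1}$, no sequence of $k$-steps through safe terms connects the two sides of $(\mathrm E_n)$.
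\end{proposition}

For $F\subseteq E$, put $\widehat F=F\cup\{e'\mid e\in F\}$ and $t[F]=t(\widehat F)$. We say `at $F$' for `at $\widehat F$'. For each letter $a$, let $U_a$ be the set of occurrences of all letters other than $a$. Call a node of a safe term \emph{rich} if it is reached at every $U_a$ and at every singleton $\{e\}$.

Each $U_a$ meets every clause, so a safe term is true at $U_a$. It is false at every singleton. Thus all nodes on the path to a rich node are true at the $U_a$ and false at the singletons. The root is rich.

\begin{claim}\label{toggle}
Let $\nu$ be a child of a rich node in a safe term. Suppose that $e\notin F$, that $\bar e\in F$, and that no element of $F$ clashes with $e$. Then $\nu[F]=\nu[F\cup\{e\}]$.
\end{claim}

\begin{proof}
Let $X=\widehat F\cup\{e\}$, and let $a$ be the letter of $e$. Suppose first that $\nu(\widehat F)=0$ and $\nu(X)=1$. By Lemma~\ref{basic}(b), there is a path from $\nu$ to a leaf $e$ whose nodes are true at $X$. The proper ancestors of $\nu$ are true at $\widehat{U_a}$. So this leaf is reached at $X\cup\widehat{U_a}$. That input contains neither $e'$ nor an occurrence clashing with $e$, contrary to (P).

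Suppose next that $\nu(X)=0$ and $\nu(X\cup\{e'\})=1$. Then there is a path from $\nu$ to a leaf $e'$ whose nodes are false at $X$, and hence at its subset $\{\bar e,\bar e'\}$. The proper ancestors of $\nu$ are false at this subset too. So $e'$ is reached at $\{\bar e,\bar e'\}$, contrary to (N).

By monotonicity, $\nu(\widehat F)=\nu(X)=\nu(X\cup\{e'\})$.
\end{proof}

Let $e_i^-$ and $e_i^+$ be the occurrences of $\neg a_{i-1}$ and $a_i$ in $K_i$. Let $D$ consist of the occurrences of $a_0$ in the first two clauses and of $\neg a_n$ in the last two. For $1\le m\le n$, put
\[
F_m=D\cup\{e_i^+\mid i<m\}\cup\{e_i^-\mid i>m\},\qquad H_m=F_m\cup\{e_m^+\}.
\]
The set $F_m$ has no clash, and it meets every clause except $K_m$. The set $H_m$ meets every clause, and its only clashes involve the letter $a_m$. So safe terms are false at each $F_m$ and true at each $H_m$.

\begin{claim}\label{move}
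Let $\nu$ be a child of a rich node in a safe term.
\begin{enumerate}
\item[(a)] If $\nu[F_m]=1$, then $\nu[H_j]=1$ for all $j$.
\item[(b)] If $\nu[F_m]=0$, then $\nu[\{e\}]=0$ for every $e$ outside $K_m$.
\item[(c)] If $\nu[H_m]=1$, then $\nu[U_a]=1$ for every letter $a\ne a_m$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) We transform $F_m$ into $H_j$ by additions and by deletions covered by Claim~\ref{toggle}. Both preserve the truth of $\nu$.

If $j\ge m$, run through $i=j,j-1,\dots,m+1$, each time adding $e_i^+$ and then deleting $e_i^-$. The only occurrence that clashes with $e_i^-$ is $e^+_{i-1}$, which has not yet been added. Finally add $e^+_m$.

If $j<m$, run through $i=j+1,\dots,m-1$, each time adding $e_i^-$ and then deleting $e_i^+$. The only occurrence that clashes with $e_i^+$ is $e^-_{i+1}$, which has not yet been added. Finally add $e_m^-$.

(b) If $e\in F_m$, use monotonicity. Otherwise $\bar e\in F_m$, so $\nu[\{\bar e\}]=0$. Claim~\ref{toggle} gives $\nu[\{\bar e,e\}]=0$, and hence $\nu[\{e\}]=0$.

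(c) We have $\nu[H_m\cup U_a]=1$. The occurrences of $a$ in $H_m$ do not clash with each other, and their clause partners lie in $U_a$. Delete them one at a time, using Claim~\ref{toggle}.
\end{proof}

\begin{claim}\label{rich}
A node of a safe term that is reached at two of the sets $F_m$ and at two of the sets $H_m$ is rich.
\end{claim}

\begin{proof}
Use induction along the path from the root. If the parent of the node is rich, parts (b) and (c) of Claim~\ref{move}, each applied to two indices, make the node false at all singletons and true at all $U_a$.
\end{proof}

Call a term \emph{high} if it is true at some $F_m$, \emph{low} if it is false at some $H_m$, and \emph{middle} if it is neither. By Claim~\ref{move}(a), a child of a rich node is never both high and low. No variable is middle. Define
\[
\eps(t)=\begin{cases}
1&\text{if $t$ is high},\\
0&\text{if $t$ is low and not high},\\
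\max(\eps(t_1),\eps(t_2))&\text{if $t=t_1+t_2$ is middle},\\
\min(\eps(t_1),\eps(t_2))&\text{if $t=t_1\times t_2$ is middle}.
\end{cases}
\]
The last two equations hold for every term whose children are not both high and low. Indeed, a high sum has a high child, and a low sum has two low children. A high product has two high children, and a low product has a low child.

Each summand $e\times f$ of $c$ is low, and no partial sum of $c$ is high. So $\eps(c)=0$. Each clause factor of $s$ is high, and no partial product of $s$ is low. So $\eps(s)=1$. It follows that $\eps(r)=1$ and $\eps(c\times r)=0$. Thus $\eps$ is $0$ on the left side of $(\mathrm E_n)$ and $1$ on the right side. The next claim therefore proves Proposition~\ref{core}.

\begin{claim}
If $n>2^{2^k+1}$, then a $k$-step between safe terms preserves $\eps$.
\end{claim}

\begin{proof}
Let the terms be $C[u\sigma]$ and $C[v\sigma]$. Corresponding nodes on the path from the root to the hole, the hole included, define the same Boolean function in both terms. If one of them is not middle, its $\eps$-value depends only on that function, and the claim follows from the recursion. So assume that they are all middle. The hole is then reached at all $F_m$ and all $H_m$, and it suffices to prove that $\eps(u\sigma)=\eps(v\sigma)$.

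Call a node of either term \emph{outer} if it comes from a node of $u$ or $v$. For an outer node $\nu$, put
\[
I(\nu)=\{m\mid\nu\text{ is reached at }F_m\},\qquad J(\nu)=\{m\mid\nu\text{ is reached at }H_m\}.
\]
The set $I(\nu)$ is determined by a Boolean function of the $k$ variables, namely the disjunction of the subterms of $u$ or $v$ on the path to $\nu$. Likewise, $J(\nu)$ is determined by their conjunction. So at most $2\cdot2^{2^k}$ sets arise, and we can choose $m$ such that none of them is $\{m\}$. By Claim~\ref{rich}, every outer node reached at both $F_m$ and $H_m$ is rich.

Define a Boolean assignment $\alpha$ to the $k$ variables by
\[
\alpha(z)=\begin{cases}\sigma(z)[F_m]&\text{if }\sigma(z)[F_m]=\sigma(z)[H_m],\\ \eps(\sigma(z))&\text{otherwise.}\end{cases}
\]
By monotonicity, every subterm $w$ of $u$ or $v$ satisfies
\begin{equation}\label{sandwich}
(w\sigma)[F_m]\le w(\alpha)\le(w\sigma)[H_m].
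\end{equation}
Consider an outer node $\nu=w\sigma$ that is either at the hole, or a child of an outer node reached at both $F_m$ and $H_m$. In the first case $\nu$ is middle, and in the second its parent is rich. So $\nu$ is not both high and low. We prove $w(\alpha)=\eps(\nu)$ by induction on $w$.

If $\nu[F_m]=1$, then $\nu$ is high, and both values are $1$ by \eqref{sandwich}. If $\nu[H_m]=0$, then $\nu$ is low and not high, and both values are $0$. In the remaining case, $\nu$ is reached at both $F_m$ and $H_m$. If $w$ is a variable, the equality holds by the definition of $\alpha$. Otherwise the induction hypothesis applies to the two children of $\nu$. Neither child is both high and low, so $\eps(\nu)$ is the maximum or minimum of their values, as required.

Hence $\eps(u\sigma)=u(\alpha)=v(\alpha)=\eps(v\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{nfb}}

Let $n>2^{2^k+1}$. By Lemma~\ref{valid}, it suffices to show that $(\mathrm E_n)$ does not follow from the identities in question. Suppose that it does. Then there are terms $t_0,\dots,t_N$ leading from its left side to its right side, in which each step replaces some $C[u\sigma]$ by $C[v\sigma]$ for a valid $k$-variable identity $u=v$. All $t_i$ are equivalent on perfect information games. Name three outcomes $0,1,2$.

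\emph{No $t_i$ contains $\circ$.} Interpret each variable as the dynamic game without choices that sends $0$ to $1$ and every other state to $2$. A term has $2$ among its outcomes at state $0$ iff it contains $\circ$.

From now on we use ordinary games, viewed as constant dynamic games. Let $t^\flat$ be obtained from $t$ by pushing $-$ to the variables, using the De Morgan and double negation laws. It is a lattice term in literals $z,-z$, and it is equivalent to $t$.

\emph{No $t_i^\flat$ contains a negative literal.} Interpret each variable as the game $0+(1\times(0+2))$. The only power avoiding $1$ is $\{0\}$ for $\pa$, and it is $\{0,2\}$ for $\pb$. So in a lattice term over literals, $\pa$ has the power $\{0,2\}$ iff some literal is negative.

\emph{Equivalent lattice terms have the same function $\rho$.} Given an input $X$ and a variable $x$, send $x$ to the outcome $2$, the other variables in $X$ to $1$, and the rest to $0$. We apply Lemma~\ref{basic}(a). If $x\in X$, then $x\in\rho_t(X)$ iff $\pa$ has a power inside $\{1,2\}$ containing $2$. If $x\notin X$, then $x\in\rho_t(X)$ iff $\pb$ has a power inside $\{0,2\}$ containing $2$. In particular, all $t_i^\flat$ are safe.

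\emph{Each step becomes a $k$-step.} Pushing $-$ through $C[u\sigma]$ and $C[v\sigma]$ yields $C'[u'\sigma^\flat]$ and $C'[v'\sigma^\flat]$. Here $u'=v'$ is a valid identity between lattice terms in literals, and $-z$ is replaced by the De Morgan dual of $\sigma(z)^\flat$. Neither resulting term contains a negative literal. So for each $z$, at most one of $z,-z$ occurs in $u'$ and $v'$ taken together. Since $-$ is an involution, we may rename $-z$ as $z$ where needed. This gives a valid identity between lattice terms in at most $k$ variables. Its two sides have the same $\rho$, and hence the same Boolean function.

The sequence $t_0^\flat,\dots,t_N^\flat$ now contradicts Proposition~\ref{core}. \qed

\subsection{An application to type-2 fuzzy sets}

The truth value algebra $\MM$ of type-2 fuzzy sets consists of all functions $[0,1]\to[0,1]$. Its sum is
\[
(f+g)(a)=\sup\{\min(f(a_1),g(a_2))\mid\max(a_1,a_2)=a\},
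\]
and $\times$ is defined in the same way with the constraint $\min(a_1,a_2)=a$. It also has the negation $(-f)(a)=f(1-a)$, and constants $\mathbf 0,\mathbf 1$, the characteristic functions of $\{0\}$ and $\{1\}$.

\begin{theorem}\label{fuzzy}
Neither $\MM$ nor its reduct to $+,\times$ has an equational basis in finitely many variables.
\end{theorem}

\begin{proof}
The maps $f\mapsto\{a\mid f(a)>\lambda\}$, for $0\le\lambda<1$, separate points. They are homomorphisms to the algebra of subsets of $[0,1]$ with elementwise operations. So we can check $(\mathrm E_n)$ on sets. If some variable is empty, both sides are empty. Otherwise, whether the value of a lattice term has an element $\ge a$, or an element $\le a$, depends only on the Boolean function of the term. So the values $U,V$ of $c,r$ have the same upward closure and the same downward closure. For any two such sets, $U+V=U\times V=U\cup V$. Hence both sides of $(\mathrm E_n)$ equal $U\cup V$.

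The non-empty subsets of $[0,1]$ form a subalgebra $\MM'$ of $\MM$. We repeat the preceding proof for the $k$-variable identities of $\MM'$. In forming $t^\flat$, we now also eliminate constants, working upward from the leaves. We use that $-$ exchanges $\mathbf0$ and $\mathbf1$, that they are units for $+$ and $\times$ respectively, and that $\mathbf 1+x=\mathbf 1$ and $\mathbf0\times x=\mathbf0$ in $\MM'$. The result is a constant or a lattice term in literals. The latter is never equivalent to a constant, as the assignment of $\{\frac12\}$ to all variables shows.

To detect negative literals, assign $\{0,\frac14,1\}$ to every variable. The value of a lattice term in literals then contains $\frac34$ iff some literal is negative.

To recover $\rho_t(X)$, assign $\{0,1\}$ to the variables in $X$ and $\{0\}$ to the others, and add $\frac12$ to the set of one variable $x\in X$. By induction on $t$, the value of $t$ contains $\frac12$ iff $x\in\rho_t(X)$. The case $x\notin X$ is dual.

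Finally, consider a step $C[u\sigma]\to C[v\sigma]$. If $\sigma(z)^\flat$ is a constant, substitute that constant for $z$ in the identity $u=v$. After this, either the step disappears under $\flat$, or it becomes a $k$-step as before. So Proposition~\ref{core} applies.
\end{proof}

The reduct of $\MM$ to $+,\times$ has the same identities as a four-element algebra with two semilattice operations \cite{HWW10}. That finite algebra is therefore not finitely based either.

\section{Adding constants}

Theorem~\ref{nfb} shows that a finite equational axiomatization must go beyond the original signature. We now give one. Throughout this section $O$ is infinite.

\subsection{Two special outcomes}

Let $\GG^*$ consist of all pairs of finite families of finite subsets of $O$. The empty set and the empty family are allowed, and the operations are given by the formulas for basic powers in Section~2.1. Let $\DD^*$ consist of all maps from $O$ to union-closed pairs of this kind, with the formulas for relational powers. Both algebras have the constants
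\[
\top=(\{\emptyset\},\{\emptyset\}),\qquad\bot=(\emptyset,\emptyset).
\]
One can think of $\top$ as an outcome that nobody minds, and of $\bot$ as one that nobody may risk. The algebra $\DD^*$ also has the idle game $\iota$, with $\iota(u)=(\{\{u\}\},\{\{u\}\})$. Define the term
\[
x\bowtie y=(\top\times(x+\bot))+(\bot\times(y+\top)).
\]
A direct computation shows that $x\bowtie y$ has the $\pa$-family of $x$ and the $\pb$-family of $y$.

\begin{lemma}\label{cons}
In the original signatures, $\GG^*$ has the same identities as $\GG(O)$, and $\DD^*$ has the same identities as $\DD(O)$. These are also the identities of perfect information games.
\end{lemma}

\begin{proof}
The algebras $\GG(O)$ and $\DD(O)$ embed in $\GG^*$ and $\DD^*$. Conversely, add two outcomes $\ast,\dagger$, which does not change the cardinality of $O$. In the dynamic case, consider only games that stay put at these two states. Send a family $F$ to $\{Z\setminus\{\ast\}\mid Z\in F,\ \dagger\notin Z\}$. This map commutes with $\cup$, with $\sqcup$ and with composition, so it gives a homomorphism to $\GG^*$ or $\DD^*$. It sends the one-outcome games $\ast,\dagger$ to $\top,\bot$.

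The homomorphism is onto, already on perfect information games. The game $\dagger+\sum_{Z\in F}\prod(Z\cup\{\ast\})$ has an image with $\pa$-family $F$. Its dual has an image with $\pb$-family $F$. Two such games can be combined by $\bowtie$, reading $\top,\bot$ as $\ast,\dagger$.
\end{proof}

\subsection{A finite basis}

Write $t\doteq t'$ for the equation $t\bowtie z=t'\bowtie z$, where $z$ is a new variable. Write $t\preceq t'$ for $t+t'\doteq t'$. These equations say that the $\pa$-family of $t$ equals, or is included in, that of $t'$. The axioms are as follows.
\begin{description}
\item[Splicing] $x\bowtie x=x$, \ $(x\bowtie y)\bowtie(z\bowtie w)=x\bowtie w$, \ $-(x\bowtie y)=(-y)\bowtie(-x)$, and\\ $(x\bowtie y)\bullet(z\bowtie w)=(x\bullet z)\bowtie(y\bullet w)$ for each binary operation $\bullet$ of the signature.
\item[Duality] $--x=x$, the De Morgan laws, $-\top=\top$ and $-\bot=\bot$.
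\item[Choice] Up to $\doteq$, the operations $+,\times$ are associative and commutative, with units $\bot,\top$ respectively. Also $x+x\doteq x$, \ $\bot\times x\doteq\bot$, \ $x\times(y+z)\doteq(x\times y)+(x\times z)$, and $x\preceq x\times x$.
\end{description}
For $\DD^*$ we add two further groups.
\begin{description}
\item[Union] $x\times x\doteq x$ and $x\times y\preceq x+y$.
\item[Composition] The operation $\circ$ is associative with unit $\iota$, and
\begin{gather*}
-\iota=\iota,\qquad -(x\circ y)=(-x)\circ(-y),\qquad\top\circ x\doteq\top,\qquad\bot\circ x\doteq\bot,\\
(x+y)\circ z\doteq(x\circ z)+(y\circ z),\qquad(x\times y)\circ z\doteq(x\circ z)\times(y\circ z),\\
x\circ y\preceq x\circ(y+z),\qquad x\circ(y\times z)\preceq(x\circ y)\times(x\circ z),\qquad x\circ\top\preceq\top.
\end{gather*}
\end{description}

\begin{theorem}\label{basis}
These finite sets of equations are sound and complete for $\GG^*$ and $\DD^*$, respectively. In particular, they derive exactly the identities of $\GG(O)$ and $\DD(O)$ in the original signatures, and these equational theories are decidable.
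\end{theorem}

\begin{proof}
Soundness follows from the formulas in Section~2.1. For associativity of $\circ$, and for the two laws that distribute $\circ$ from the right, one uses union closure to merge several choices of a power at the same state.

By Splicing, $(t\bullet t')\bowtie z=((t\bowtie z)\bullet(t'\bowtie z))\bowtie z$. So derivable $\doteq$ is a congruence for the binary operations. If $t\doteq t'$ and $-t\doteq-t'$ are derivable, then so is
\[
t=t\bowtie t=t'\bowtie t=-((-t)\bowtie(-t'))=-((-t')\bowtie(-t'))=t'.
\]
It therefore suffices to derive every valid inequality $t\preceq t'$. Push $-$ to the variables. The $\pa$-families of distinct literals can then be interpreted independently.

\emph{The algebra $\GG^*$.} By Choice, we need only consider $m\preceq\sum_jm_j$, where $m$ and the $m_j$ are products of literals. If a literal occurs $h\ge0$ times in $m$, give it a family of $h$ singletons of new outcomes. The union of all these singletons is a power of $m$, and hence of some $m_j$. Then $m_j$ contains the same literals as $m$, each at least as often. So $m\preceq m_j$ follows from $x\preceq x\times x$.

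\emph{The algebra $\DD^*$.} Up to derivable $\doteq$, every term has a \emph{normal form}, which is a sum of products of atoms. An \emph{atom} is $\iota$, or $\ell\circ t$ with $\ell$ a literal and $t$ in normal form. The empty sum is $\bot$, and the empty product is $\top$.

A \emph{model} is a finite set of states, with a union-closed $\pa$-family for each literal at each state, and with two sets of states $W\subseteq X$. At a state, give a term the value $0$ if it has no $\pa$-power inside $X$. Give it the value $2$ if some such power meets $W$, and the value $1$ otherwise. The value of a sum is the maximum. The value of a product is $0$ if some factor has value $0$, and otherwise the maximum. The value of $\ell\circ t$ is non-zero iff $t$ is non-zero throughout some power of $\ell$. It is $2$ iff some such power contains a state where $t$ has value $2$.

Write $t\sqsubseteq t'$ if the value of $t$ never exceeds that of $t'$. Write $t\Rightarrow t'$ if $t'$ is non-zero whenever $t$ is, a relation that does not involve $W$. Validity of $t\preceq t'$ implies $t\sqsubseteq t'$. We show that $t\sqsubseteq t'$ implies derivability of $t\preceq t'$, by induction on the nesting depth of $\circ$ in normal forms.

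It suffices to consider $m\sqsubseteq\sum_jm_j$, where $m$ and the $m_j$ are products of atoms. Say that $\iota$ is \emph{above} $\iota$, and that $\ell\circ t'$ is above $\ell\circ t$ if $t\Rightarrow t'$. Let $J$ be the set of $j$ such that each atom of $m_j$ is above an atom of $m$. For an atom $\alpha$ of $m$, let $S_\alpha$ be the set of atoms above $\alpha$ that occur in some $m_j$ with $j\in J$.

We build a model with $W=\emptyset$. For each atom $\alpha=\ell\circ t$ of $m$, form a set $Y_\alpha$ as follows. For each atom $\ell\circ t'$ of an $m_j$ with $t\not\Rightarrow t'$, put into $Y_\alpha$ a state where $t$ is non-zero and $t'$ is zero. Take these states from disjoint models. Add a root, at which the family of $\ell$ is the union closure of the sets $Y_{\ell\circ t}$. Put the root in $X$ iff $\iota$ occurs in $m$. At the root, $m$ has value $1$, and $m_j$ is non-zero iff $j\in J$. So $J\ne\emptyset$.

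We claim that $\alpha\preceq\prod S_\alpha$ is derivable for each atom $\alpha$ of $m$. If $\alpha=\iota$, put the root in $W$. Then $m$ has value $2$, so some $m_j$ with $j\in J$ contains $\iota$. Thus $S_\alpha=\{\iota\}$.

If $\alpha=\ell\circ t$, let $p$ be the product of the $t'$ with $\ell\circ t'\in S_\alpha$. Then $t\Rightarrow p$. Suppose that $t\not\sqsubseteq p$. At some state $y$ of some model, $t$ has value $2$ and $p$ has value $1$. Add a disjoint copy of that model to ours, and put $y$ into $Y_\alpha$. At the root, $m$ now has value $2$, and $m_j$ is still non-zero iff $j\in J$. So some atom of an $m_j$ with $j\in J$ has value $2$. The power witnessing this must contain $y$, and hence include $Y_\alpha$. The atom is therefore some $\ell\circ t'\in S_\alpha$, with $t'$ of value $2$ at $y$. This contradicts the value of $p$.

So $t\sqsubseteq p$, and $t\preceq p$ is derivable by induction. The last three Composition axioms give $\ell\circ t\preceq\ell\circ p\preceq\prod S_\alpha$, which proves the claim. Using Choice and Union, we now derive
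\[
m\;\preceq\;\prod_\alpha\prod S_\alpha\;\doteq\;\prod_{j\in J}m_j\;\preceq\;\sum_{j\in J}m_j\;\preceq\;\sum_jm_j .
\]
This proves completeness, and Lemma~\ref{cons} transfers it to $\GG(O)$ and $\DD(O)$. The proof also shows that every underivable identity fails over a finite set of states, which gives decidability.
\end{proof}

\section{Further directions}

\subsection{Basic powers without union closure}

Theorem~\ref{rep} characterizes the union-closed pairs only. For an arbitrary pair of families, it gives necessary conditions on their union closures, while Theorems~\ref{local} and~\ref{logic} limit the form that a full characterization can take. We do not have such a characterization. Our proof uses that sound terms are closed under both choice operations, and this fails without union closure.

\subsection{A basis in the original signature}

In $\DD(O)$, the identity $(\mathrm E_n)$ follows from idempotence, commutativity and associativity together with $c+r=c\times r$. This last equation is an instance of a natural principle: it does not matter who chooses between two games with the same standard powers. It would be interesting to know whether this principle, taken as a scheme over the identities of \cite{Gor,Ven}, axiomatizes $\DD(O)$ in combination with finitely many further laws.

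\end{document}
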